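\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[Traveling waves via a min-max formula]{Traveling waves for reaction-diffusion-advection equations with discontinuous coefficients: a short proof via a min-max formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Guarnotta and Marcelli on the admissible wave speeds of a monostable $p$-Laplacian equation with discontinuous coefficients. Existence of waves, attainment of the minimum speed, and the half-line structure of the set of speeds all follow from one elementary min-max formula, with no regularization of the coefficients. The upper bound for the minimum speed, which can fail as originally stated when it is negative, is corrected.
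\end{abstract}

\maketitle

{\let\thefootnote\relax
\footnotetext{\textbf{MSC 2020}: 35C07; 35K57; 35K65; 34B16.}
\footnotetext{\textbf{Keywords}: Traveling waves; Minimum speed; Discontinuous coefficients; Min-max formula.}}

\section{Introduction}

The speeds of the fronts of a monostable reaction-diffusion equation typically fill a closed half-line. This is known for degenerate diffusion, in the presence of convection, and for the $p$-Laplacian (see, e.g., \cite{EGS,Ga,GK,HR,M}). Dr\'abek, Jung, Ko, and Zahradn\'ikov\'a \cite{DJKZ} allowed jumps in the diffusion and convection terms. Guarnotta and Marcelli \cite{GM} then treated the equation
\begin{equation}\label{pde}
f(u)u_x+g(u)u_t=(d(u)|u_x|^{p-2}u_x)_x+h(u),\qquad p>1,
\end{equation}
where all four coefficients may be discontinuous and $g$ may change sign. The aim of this paper is to give a short, self-contained proof of their result. References to \cite{GM} are to the preprint of July 2025.

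We keep the setting of \cite{GM}. The functions $f,g,h:[0,1]\to\R$ and $d:(0,1)\to\R$ are continuous outside a finite set $\Theta\subset(0,1)$. They have no removable discontinuities, and one-sided limits at the points of $\Theta$ need not exist. Writing
\[
q:=\frac1{p-1},\qquad p':=\frac p{p-1}=q+1,\qquad C_p:=p'(p-1)^{1/p},
\]
we assume:
\begin{enumerate}[label={$({\rm H}_{\arabic*})$}]
\item $f$, $g$, $h$ are bounded;
\item $d$ lies between two positive constants on each compact subset of $(0,1)$;
\item $h(0)=h(1)=0$, and $h$ has a positive infimum on each compact subset of $(0,1)$;
\item $\kappa:=d^qh\in L^1(0,1)$.
\end{enumerate}
A \emph{traveling wave solution} (t.w.s.) of \eqref{pde} with speed $c$ is a function $u=v(x-ct)$ whose profile $v:\R\to[0,1]$ solves
\begin{equation}\label{ode}
(d(v)|v'|^{p-2}v')'+H_c(v)v'+h(v)=0,\qquad v(-\infty)=1,\quad v(+\infty)=0,
\end{equation}
in the sense of Definition \ref{defsol}, where $H_c:=cg-f$. Let $\Cs$ be the set of the speeds for which a t.w.s.\ exists, and put
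\begin{gather*}
F_0:=\sup_{0<\xi<1}\fint_0^\xi f,\qquad G_0:=\inf_{0<\xi<1}\fint_0^\xi g,\qquad G_1:=\sup_{0<\xi<1}\fint_0^\xi g,\\
K_0:=\sup_{0<\xi<1}\fint_0^\xi\frac{\kappa(\tau)}{\tau^q}\dd\tau,\qquad
\ell_p:=\liminf_{\xi\to0^+}\frac{\kappa(\xi)^{p-1}}{\xi},\qquad
L_p:=\limsup_{\xi\to0^+}\frac{\kappa(\xi)^{p-1}}{\xi}.
\end{gather*}

\begin{thm}\label{main}
Let $G_0>0$. If $\ell_p=+\infty$, then $\Cs=\emptyset$. If $L_p<+\infty$, then $\Cs=[c^*,+\infty)$ and, with $N:=F_0+C_pK_0^{1/p'}$,
\begin{equation}\label{threshold}
\frac{f(0)+C_p\ell_p^{1/p}}{g(0)}\le c^*\le
\begin{cases}N/G_0&\text{if }N\ge0,\\ N/G_1&\text{if }N<0.\end{cases}
\end{equation}
\end{thm}

This is \cite[Theorem 1]{GM} with one necessary correction. The upper bound is stated there as $N/G_0$ for either sign of $N$, and Remark \ref{counter} shows that this can be false when $N<0$. The two more general theorems of \cite[Section 5]{GM}, which do not assume $G_0>0$ and include uniqueness, need no correction. They are proved in full as Theorems \ref{thm1} and \ref{thm2}.

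\medskip
The proof in \cite{GM} regularizes the coefficients, controls their integral averages by $\Gamma$-convergence, and applies the existence theory of Marcelli \cite{M} for continuous coefficients. A uniform lower barrier and a diagonal argument then give a solution. Further limiting procedures are needed for $c=c^*$ and for $c>c^*$.

Here we attach to every $c\in\R$ the solution $y_c$ of a first-order Cauchy problem at $\xi=1$, so that $c\in\Cs$ exactly when $y_c(0)=0$. A first-contact argument of a few lines gives
\begin{equation}\label{minmax}
y_c(0)=\min_{\psi\in\Ps}\ \sup_{0\le\xi\le1}\left\{\psi(\xi)+\int_0^\xi\left(\frac{\kappa}{\psi^q}-H_c\right)\dd\tau\right\},
\end{equation}
where $\Ps:=\{\psi\in C[0,1]:\psi>0\text{ in }(0,1)\}$. This formula replaces all the steps just listed:
\begin{itemize}
\item a linear $\psi$ gives existence and the upper bound for $c^*$;
\item the choice $\psi=y_{c_1}$, for another speed $c_1$, shows that $\Cs$ is closed and gives the half-line structure.
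\end{itemize}
The monotonicity of the profiles and the lower bound for $c^*$ also receive shorter proofs. Beyond basic real analysis we use only Carath\'eodory's existence theorem, once.

Several ingredients come from earlier work. The non-singular equation \eqref{cauchy} was studied, for constant $H_c$, by Engui\c ca, Gavioli, and Sanchez \cite{EGS}. Solving it backward in the Carath\'eodory sense, and proving positivity before uniqueness, is the approach of \cite{DJKZ}, which is the closest to ours. That paper takes $g\equiv1$ and $h$ continuous, and bounds $c^*$ by pointwise suprema instead of averages. It relies on the pointwise ordering of the solutions and on their continuous dependence on $c$ (see the summary in \cite[Section 2]{DJKZ2}); we need neither. The integral formulation goes back to Gilding and Kersner \cite{Gi,GK}. Integral lower solutions and the linear test function are used in \cite{M}, extending the estimate of \cite{MP}; for continuous coefficients, the existence criterion of \cite{M} is essentially the case where the minimum in \eqref{minmax} is zero. Finally, \eqref{minmax} is an integrated relative of the Hadeler--Rothe formula for the minimum speed \cite{HR}. What appears to be new is the identity \eqref{minmax} for all speeds, admissible or not, and its use in place of the limiting procedures.

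\medskip
Section 2 shows that profiles are monotone. Section 3 introduces $y_c$, reduces \eqref{ode} to the equation $y_c(0)=0$, and derives a necessary condition. Formula \eqref{minmax} is proved in Section 4, and the theorems are deduced in Section 5.

\section{Solutions and their monotonicity}

We use the notion of solution of \cite{GM}. Let $\Theta^*:=\Theta\cup\{0,1\}$.

\begin{defi}\label{defsol}
Let $v:\R\to[0,1]$ be continuous, of class $C^1$ outside $v^{-1}(\Theta^*)$, with $v(-\infty)=1$ and $v(+\infty)=0$. We call $v$ a solution of \eqref{ode} if some $\Phi\in C(\R)$ has the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Phi=d(v)|v'|^{p-2}v'$ on every open interval on which $v$ is $C^1$, the right-hand side being read as $0$ where $v'=0$;
\item $\Phi(\pm\infty)=0$;
\item $\Phi=0$ on $v^{-1}(\{0,1\})$;
\item for all $z_1,z_2\in\R$,
\[
\Phi(z_2)-\Phi(z_1)+\int_{v(z_1)}^{v(z_2)}H_c(\xi)\dd\xi+\int_{z_1}^{z_2}h(v(z))\dd z=0.
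\]
\end{enumerate}
\end{defi}

\begin{prop}\label{mono}
Every solution $v$ of \eqref{ode} is non-increasing. It is strictly decreasing on the open interval $I:=\{z:0<v(z)<1\}$.
\end{prop}

\begin{proof}
As in \cite{GM}, we start from a consequence of (iv) and $({\rm H}_3)$:
\begin{equation}\label{drop}
z_1<z_2,\quad v(z_1)=v(z_2)\in(0,1)\qquad\Longrightarrow\qquad\Phi(z_2)<\Phi(z_1).
\end{equation}
Let $v(z)\notin\Theta^*$. Since $v(-\infty)=1$, there is a first point $z_1\le z$ at which $v$ takes the value $v(z)$, and $v'(z_1)\le0$. By \eqref{drop} and (i), $\Phi(z)\le\Phi(z_1)\le0$. Hence $v'\le0$ outside $v^{-1}(\Theta^*)$.

Suppose that $v(a)<v(b)$ for some $a<b$. Choose $s_1<s_2$ with $[s_1,s_2]\subset(v(a),v(b))\setminus\Theta^*$. On some subinterval of $[a,b]$, the function $v$ goes from $s_1$ to $s_2$ without leaving $[s_1,s_2]$. This is impossible, because $v'\le0$ there. So $v$ is non-increasing. If it were constant on an open subinterval of $I$, then $\Phi$ would vanish there by (i), contradicting \eqref{drop}.
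\end{proof}

\section{The first-order problem}

We recall Carath\'eodory's theorem in its global form (see \cite[Chapter 2, Section 1]{CL} for local existence and continuation; Gronwall's inequality excludes blow-up). \emph{Let $F:[0,1]\times\R\to\R$ be measurable in the first variable and continuous in the second, with $|F(\xi,s)|\le M(\xi)(1+|s|)$ for some $M\in L^1(0,1)$. Then there is an absolutely continuous $w:[0,1]\to\R$ with $\dot w=F(\xi,w)$ a.e.\ and $w(1)=0$.}

\begin{lemma}\label{shoot}
For every $c\in\R$, the problem
\begin{equation}\label{cauchy}
\dot w=p'\bigl(H_c\,w_+^{1/p}-\kappa\bigr)\quad\text{a.e. in }(0,1),\qquad w(1)=0,
\end{equation}
where $w_+:=\max\{w,0\}$, has exactly one absolutely continuous solution on $[0,1]$. This solution is positive in $(0,1)$, and $y_c:=w^{1/p'}$ satisfies
\begin{equation}\label{identity}
y_c(\xi)+\int_0^\xi\bigl(\kappa y_c^{-q}-H_c\bigr)\dd\tau=y_c(0)\qquad\text{for all }\xi\in[0,1].
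\end{equation}
\end{lemma}

\begin{proof}
Carath\'eodory's theorem applies with $M=p'(\|H_c\|_\infty+\kappa)$. Let $w$ be any solution, and suppose that $w(\xi_0)\le0$ for some $\xi_0\in(0,1)$. As $\xi\to\xi_0$, the term $H_cw_+^{1/p}$ tends to $0$, while $\kappa$ stays above a positive constant. So $w$ is strictly decreasing near $\xi_0$. Its minimum over $[\xi_0,1]$ is therefore negative and attained at some $\xi_1\in(\xi_0,1)$. The same argument shows that $w$ is strictly decreasing near $\xi_1$, a contradiction.

Thus $y:=w^{1/p'}$ belongs to $\Ps$ and is locally absolutely continuous in $(0,1)$, with $\dot y=H_c-\kappa y^{-q}$. Integration, with monotone convergence at the endpoints, gives \eqref{identity}. If $\tilde y$ comes from another solution, then
\[
\frac{\rm d}{{\rm d}\xi}(y-\tilde y)^2=2\kappa\,(y-\tilde y)(\tilde y^{-q}-y^{-q})\ge0\quad\text{a.e.}
\]
Since $y(1)=\tilde y(1)$, we get $y=\tilde y$.
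\end{proof}

\begin{prop}\label{equiv}
Problem \eqref{ode} has a solution if and only if $y_c(0)=0$. The solution is then unique up to shifts.
\end{prop}

\begin{proof}
Let $v$ be a solution. By Proposition \ref{mono}, $v|_I$ has a continuous inverse $Z:(0,1)\to I$. By (ii) and (iii), $y:=-\Phi\circ Z$ extends continuously to $[0,1]$ with $y(0)=y(1)=0$. By (i) and continuity, $y\ge0$. In $I$, outside the finite set $Z(\Theta)$, properties (i) and (iv) give
\begin{equation}\label{system}
y(v)^q=-d(v)^q\,v',\qquad (y\circ v)'=H_c(v)v'+h(v),
\end{equation}
whence $\bigl(y(v)^{p'}\bigr)'=p'\bigl(H_c(v)y(v)^q-\kappa(v)\bigr)v'$. The continuous function
\[
z\longmapsto y(v(z))^{p'}-p'\int_0^{v(z)}(H_c\,y^q-\kappa)\dd\tau
\]
is therefore constant in $I$. This means that $y^{p'}$ solves \eqref{cauchy}. By Lemma \ref{shoot} we have $y=y_c$, so $y_c(0)=0$. Since $y_c>0$ in $(0,1)$, the first equation in \eqref{system} yields
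\begin{equation}\label{inverse}
Z(\xi)=Z(\tfrac12)-\int_{1/2}^\xi\left(\frac{d}{y_c}\right)^q\dd\tau,
\end{equation}
which determines $v$ up to shifts.

Conversely, let $y_c(0)=0$ and define $Z$ by \eqref{inverse} with $Z(\frac12)=0$. By $({\rm H}_2)$, $Z$ is a decreasing, locally bi-Lipschitz map of $(0,1)$ onto an open interval $I$. Put $v:=Z^{-1}$ in $I$, $v:=1$ to the left of $I$, $v:=0$ to the right of $I$, and $\Phi:=-y_c\circ v$. Both functions are continuous, $v$ has the required limits, and (ii), (iii) hold. As $h(0)=h(1)=0$, the substitution $z=Z(\xi)$ gives
\[
\int_{z_1}^{z_2}h(v(z))\dd z=-\int_{v(z_1)}^{v(z_2)}\kappa y_c^{-q}\dd\xi,
\]
so (iv) follows from \eqref{identity}. Outside $v^{-1}(\Theta^*)$, the function $v$ is $C^1$ with $v'=-(y_c(v)/d(v))^q$, which is the equality in (i).

It remains to check (i) at a point $z_0\in v^{-1}(\Theta^*)$ near which $v$ happens to be $C^1$. If $v(z_0)\in\{0,1\}$, then $v'(z_0)=0=\Phi(z_0)$. If $v(z_0)\in\Theta$, then $v'(z_0)\ne0$ because $Z$ is locally Lipschitz. Hence $d(v(z))\to y_c(v(z_0))|v'(z_0)|^{1-p}$ as $z\to z_0$. This limit equals $d(v(z_0))$, since $d$ has no removable discontinuities, and (i) follows.
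\end{proof}

Both bounds for $c^*$ involve the elementary equality
\begin{equation}\label{young}
\inf_{t>0}\,(t+Kt^{-q})=C_pK^{1/p'}\qquad(K\ge0),
\end{equation}
where, for $K>0$, the infimum is attained at $t=(qK)^{1/p'}$. The lower bound comes from the next lemma.

\begin{lemma}\label{necessary}
If $y_c(0)=0$, then $\ell_p<+\infty$ and $H_c(0)\ge C_p\ell_p^{1/p}$.
\end{lemma}

\begin{proof}
Let $\varphi(\xi):=y_c(\xi)/\xi$ and $t:=\limsup_{\xi\to0^+}\varphi(\xi)$. By \eqref{identity}, $0\le\varphi(\xi)\le\fint_0^\xi H_c$. As $H_c$ is continuous at $0$, we get $0\le t\le H_c(0)$. Integrate \eqref{cauchy} over $(0,\xi)$ and divide by $\xi^{p'}$:
\[
\varphi(\xi)^{p'}+\int_0^\xi\frac{\kappa(\tau)}{\tau^q}\dd\mu_\xi=\int_0^\xi H_c\,\varphi^q\dd\mu_\xi,\qquad\text{where}\quad \dd\mu_\xi:=\frac{p'\tau^q}{\xi^{p'}}\dd\tau.
\]
Each $\mu_\xi$ is a probability measure on $(0,\xi)$, and $\liminf_{\tau\to0^+}\kappa(\tau)/\tau^q=\ell_p^q$. Letting $\xi\to0^+$ along a sequence on which $\varphi\to t$, we obtain
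\[
t^{p'}+\ell_p^q\le H_c(0)\,t^q.
\]
So $\ell_p<+\infty$. If $t=0$, then $\ell_p=0$ and the claim is $H_c(0)\ge0$, which we already know. If $t>0$, divide by $t^q$ and apply \eqref{young} with $K=\ell_p^q$, noting that $q/p'=1/p$.
\end{proof}

\section{The min-max formula}

For $\psi\in\Ps$, let $J_c(\psi)\in[0,+\infty]$ denote the supremum in \eqref{minmax}.

\begin{prop}\label{key}
For every $c\in\R$ one has $y_c(0)=\min_{\psi\in\Ps}J_c(\psi)$.
\end{prop}

\begin{proof}
By \eqref{identity}, $J_c(y_c)=y_c(0)$. Suppose that $J_c(\psi)<y_c(0)$ for some $\psi\in\Ps$. Comparing with \eqref{identity}, we find
\[
y_c(\xi)-\psi(\xi)>\int_0^\xi\kappa\,\bigl(\psi^{-q}-y_c^{-q}\bigr)\dd\tau\qquad\text{for all }\xi\in[0,1].
\]
In particular $y_c(0)>\psi(0)$, whereas $y_c(1)=0\le\psi(1)$. So there is a first $\xi\in(0,1]$ with $y_c(\xi)=\psi(\xi)$. At this point the left-hand side is zero, and the right-hand side is non-negative because $\psi<y_c$ in $(0,\xi)$. This is a contradiction.
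\end{proof}

Take $\psi=y_{c_1}$ in the formula for the speed $c_2$. By \eqref{identity} for the speed $c_1$, we obtain
\begin{equation}\label{twospeeds}
y_{c_2}(0)\le y_{c_1}(0)+\max_{0\le\xi\le1}\left\{(c_1-c_2)\int_0^\xi g\dd\tau\right\}\qquad\text{for all }c_1,c_2\in\R.
\end{equation}

\section{Main results}

We first give the criteria for a single speed, and then describe $\Cs$. Put
\[
\beta(c):=\inf_{0<\xi<1}\fint_0^\xi(cg-f)\dd\tau.
\]
If $L_p<+\infty$, the positive function $\kappa(\tau)/\tau^q$ is bounded near $0$ and integrable on $(0,1)$, so $0<K_0<+\infty$.

\begin{thm}\label{thm1}
Let $c\in\R$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\ell_p=+\infty$, or if $cg(0)-f(0)<C_p\ell_p^{1/p}$, then $c\notin\Cs$.
\item If $L_p<+\infty$ and $\beta(c)\ge C_pK_0^{1/p'}$, then $c\in\Cs$, and the t.w.s.\ is unique up to shifts.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{equiv} and Lemma \ref{necessary}. For (2), apply Proposition \ref{key} with $\psi(\xi)=t\xi$ and $t=(qK_0)^{1/p'}$. By \eqref{young},
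\[
0\le y_c(0)\le J_c(\psi)\le\sup_{0\le\xi\le1}\xi\,\bigl(t+K_0t^{-q}-\beta(c)\bigr)=0.
\]
Proposition \ref{equiv} gives the conclusion.
\end{proof}

\begin{thm}\label{thm2}
Let $g(0)>0$ and $L_p<+\infty$. Assume that $\Cs\ne\emptyset$, as is the case when $\beta(c)\ge C_pK_0^{1/p'}$ for some $c$. Then $\Cs$ has a minimum $c^*$, and
\begin{equation}\label{bounds}
c^*g(0)-f(0)\ge C_p\ell_p^{1/p},\qquad\beta(c^*)\le C_pK_0^{1/p'}.
\end{equation}
Moreover, $\Cs=[c^*,+\infty)$ provided that
\begin{equation}\label{sign}
\int_0^\xi g\dd\tau\ge0\qquad\text{for all }\xi\in[0,1].
\end{equation}
\end{thm}

\begin{proof}
By \eqref{twospeeds}, the non-negative function $c\mapsto y_c(0)$ is Lipschitz continuous. Its zero set $\Cs$ is therefore closed. By Theorem \ref{thm1}(1), $\Cs$ is bounded below, so it has a minimum $c^*$, which satisfies the first inequality in \eqref{bounds}. The function $\beta$ is continuous, because $g$ is bounded. If the second inequality failed, Theorem \ref{thm1}(2) would thus apply to some $c<c^*$, which is impossible. Finally, under \eqref{sign}, inequality \eqref{twospeeds} gives $y_c(0)\le y_{c^*}(0)=0$ for all $c\ge c^*$.
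\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\ell_p=+\infty$ is in Theorem \ref{thm1}(1). Let $L_p<+\infty$, and let $\bar c$ be the upper bound in \eqref{threshold}. For either sign of $N$ we have $\bar c\fint_0^\xi g\ge N$ for all $\xi\in(0,1)$. Hence $\beta(\bar c)\ge N-F_0=C_pK_0^{1/p'}$, and $\bar c\in\Cs$ by Theorem \ref{thm1}(2). Since $G_0>0$ implies both $g(0)>0$ and \eqref{sign}, Theorem \ref{thm2} gives the remaining assertions.
\end{proof}

\begin{rmk}\label{counter}
The distinction of cases in \eqref{threshold} is needed. Take
\[
p=2,\qquad d\equiv1,\qquad h(\xi)=\xi(1-\xi),\qquad f\equiv-4,\qquad g(\xi)=2-\xi.
\]
Then $\ell_2=L_2=K_0=1$, $C_2=2$, $N=-2$, $G_0=\frac32$, and $G_1=g(0)=2$. Both bounds in \eqref{threshold} equal $-1$, so $c^*=-1$. The estimate stated in \cite[Theorem 1]{GM} would read $-1\le c^*\le-\frac43$. It is deduced there from \eqref{bounds} through the inequality $\beta(c^*)\ge c^*G_0-F_0$, which holds for $c^*\ge0$ but not in general. When $c^*\ge0$, \eqref{threshold} forces $N\ge0$, and the two statements coincide. They also coincide when $g$ is constant.
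\end{rmk}

\begin{rmk}
Formula \eqref{minmax} also gives the shape of $\Cs$ when \eqref{sign} fails, which is left undetermined in \cite{GM}. The expression in braces is jointly convex in $(c,\psi)$, so $c\mapsto y_c(0)$ is convex. Hence $\Cs=\{c:y_c(0)\le0\}$ is a closed interval, possibly empty, for every $g$. Furthermore, \eqref{identity} gives $c\int_0^\xi g\ge\int_0^\xi f$ for all $c\in\Cs$ and $\xi\in[0,1]$, which bounds $\Cs$ from above if \eqref{sign} fails. In the setting of Theorem \ref{thm2}, $\Cs$ is therefore a half-line if \eqref{sign} holds, and a compact interval otherwise.
\end{rmk}

\end{document}
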